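\documentclass[runningheads,envcountsame,envcountsect,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,xspace}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\DP}{\ensuremath{\mathsf{DP}}\xspace}
\newcommand{\ThetaTwoP}{\ensuremath{\mathsf{\Theta}_2^{\mathsf{P}}}\xspace}
\newcommand{\chicrit}{$\chi$-\textsc{Critical}\xspace}
\newcommand{\chivcrit}{$\chi$-\textsc{Vertex-Critical}\xspace}
\newcommand{\alphacrit}{$\alpha$-\textsc{Critical}\xspace}
\newcommand{\unfrozen}{$\chi$-\textsc{Unfrozen}\xspace}
\newcommand{\oddis}{\textsc{Odd Independent Set}\xspace}

\begin{document}
\title{Computational Complexity \\ of Recognizing Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Computational Complexity of Recognizing Critical Graphs}
\institute{}
\maketitle

\begin{abstract}
A graph is $\chi$-critical if deleting any edge lowers its chromatic number, $\chi$-vertex-critical if deleting any vertex does so, and $\alpha$-critical if deleting any edge raises its independence number.
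Recognizing each of these classes is known to be \DP-hard and to lie in \ThetaTwoP, and closing this gap has been an open problem.
We prove that all three recognition problems are \ThetaTwoP-complete.
For the chromatic number, this answers a question of Burjons, Frei, Hemaspaandra, Komm, and Wehner, and the result holds on graphs of bounded independence number.
For the independence number, it holds on graphs of maximum degree three.
The same gadget settles two further questions.
It is \ThetaTwoP-complete to decide whether adding any one edge leaves the chromatic number unchanged, which is the case missing from the classification of stability problems by Frei, Hemaspaandra, and Rothe.
It is also \NP-hard to compute a minimum vertex cover of a graph from minimum vertex covers of all its one-edge-deleted subgraphs.
\end{abstract}

\section{Introduction}
A coloring of a graph $G$ is a partition of its vertices into independent sets.
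The chromatic number $\chi(G)$ is the least number of classes in a coloring, and the independence number $\alpha(G)$ is the largest size of an independent set.
Many theorems about these parameters are proved by passing to a graph from which nothing can be deleted without changing the parameter.
A graph $G$ is \emph{$\chi$-critical} if $\chi(G-e)<\chi(G)$ for every edge $e$, and \emph{$\chi$-vertex-critical} if $\chi(G-v)<\chi(G)$ for every vertex $v$.
It is \emph{$\alpha$-critical} if $\alpha(G-e)>\alpha(G)$ for every edge $e$.
The study of such graphs goes back to Dirac~\cite{Dirac52} for $\chi$, and to Erd\H{o}s and Gallai~\cite{EG61} for $\alpha$.
We call the three recognition problems \chicrit, \chivcrit, and \alphacrit.

Papadimitriou and Yannakakis~\cite{PY84} asked for the complexity of criticality when they introduced \DP, the class of differences of two \NP languages.
For every prescribed chromatic number $k\ge4$, both coloring problems turned out to be \DP-complete~\cite{BFHKW24,CM87}.
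When only the graph is given, however, the three problems have only been placed between \DP-hardness and membership in $\ThetaTwoP=\mathsf{P}^{\mathsf{NP}[O(\log n)]}$.
Burjons, Frei, Hemaspaandra, Komm, and Wehner~\cite{BFHKW24} explicitly leave open whether \chicrit and \chivcrit are \ThetaTwoP-hard.

We show that all three problems are \ThetaTwoP-complete.
The main obstacle is that criticality with a given optimum is a \DP property.
Hence, unless $\DP=\ThetaTwoP$, a hardness reduction has to build critical graphs whose optimum it cannot itself compute.
A related result is the recent proof by Hamada, Morimoto, and Ono~\cite{HMO26} that the bondage problem with a fixed deletion bound is \ThetaTwoP-complete.

We then turn to two related problems.
A graph $G$ is \emph{$\chi$-unfrozen} if $\chi(G+xy)=\chi(G)$ for every two distinct nonadjacent vertices $x,y$.
We show that its recognition problem \unfrozen is \ThetaTwoP-complete as well.
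We also show that \textsc{Vertex Cover} stays \NP-hard when optimal solutions of all graphs $G-e$ are supplied.

\subsection{Related work}
The structure of color-critical graphs is surveyed by Jensen and Toft~\cite[Chapter~5]{JT95}.
For $\alpha$-critical graphs, also called $\tau$-critical or $\beta$-critical graphs after the vertex cover number, see Lov\'asz and Plummer~\cite[Chapter~12]{LP86}.
Two classical facts are relevant here.
Splitting a vertex preserves $\alpha$-criticality~\cite{LP86}, and we use this to lower degrees.
Also, every graph is an induced subgraph of an $\alpha$-critical graph (see~\cite[\S8]{Lovasz93}); our gadget gives an embedding of this kind with additional properties.

On the complexity side, Papadimitriou and Wolfe~\cite{PW88} proved that minimal unsatisfiability is \DP-complete.
Building on this, Cai and Meyer~\cite{CM87} proved \DP-completeness for $\chi$-vertex-critical graphs of any fixed chromatic number $k\ge4$.
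Burjons et al.~\cite{BFHKW24} extended their result to edge deletion and obtained the bounds stated above for \chicrit and \chivcrit.
As reported in~\cite{BFHKW24}, Joret~\cite{Joret08} observed that a construction from~\cite{PW88} makes \alphacrit \DP-hard.
Spakowski~\cite{Spakowski26} recently arrived at the same gap between \DP and \ThetaTwoP for domatically critical graphs.

Completeness for \ThetaTwoP is known for some neighboring problems.
Burjons et al.~\cite{BFHKW24} proved it for deciding whether deleting any \emph{vertex} lowers the vertex cover number, that is, whether every vertex is avoided by some maximum independent set.
That theorem does not concern edge deletion, and so it does not cover \alphacrit.
Frei, Hemaspaandra, and Rothe~\cite{FHR22} studied stability, where \emph{no} single modification may change the parameter.
They classified deletion and addition of vertices and edges for the chromatic, independence, clique, and vertex cover numbers, with \unfrozen as the only unresolved case.

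The work closest to ours in method is~\cite{HMO26}, which asks whether deleting $d$ edges can raise the domination number.
Its \ThetaTwoP-hardness proof has two ingredients.
First, a gadget translates the effect of a deletion into the question of whether some minimum vertex cover of the input graph contains a prescribed vertex.
Second, vertices are replaced by cliques of true twins, so that a bounded number of deletions always leaves an untouched twin.
Criticality for $\chi$ and $\alpha$ is not considered there.

\subsection{Our contributions}
\begin{table}[t]
\centering
\caption{Previous and new bounds. All four problems were known to lie in \ThetaTwoP. Here $\Delta$ denotes the maximum degree.}
\label{tab:overview}
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llll}
\toprule
Problem & Previously & This paper & Even if\\
\midrule
\chicrit & \DP-hard~\cite{BFHKW24} & \ThetaTwoP-complete & $\alpha(G)=19$\\
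\chivcrit & \DP-hard~\cite{BFHKW24,CM87} & \ThetaTwoP-complete & $\alpha(G)=19$\\
\alphacrit & \DP-hard~\cite{Joret08,PW88} & \ThetaTwoP-complete & $\Delta(G)\le3$\\
\unfrozen & open~\cite{FHR22} & \ThetaTwoP-complete & $\alpha(G)=3$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:overview} compares our completeness theorems with the earlier bounds.
\begin{itemize}
\item
We prove that \chicrit and \chivcrit are \ThetaTwoP-complete.
In fact, it is \ThetaTwoP-hard to distinguish graphs in which every deletion of one edge or vertex lowers $\chi$ from graphs in which no such deletion does.
We also prove that \unfrozen is \ThetaTwoP-complete for independence number three, while it is polynomial-time solvable for independence number at most two. (Section~\ref{sec:chi})
\item
We prove that \alphacrit is \ThetaTwoP-complete on graphs of maximum degree three.
We also prove that computing a minimum vertex cover of $G$ from minimum vertex covers of all graphs $G-e$ is \NP-hard.
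This is the open entry in Table~1 of the arXiv version of~\cite{BFHKW24}. (Section~\ref{sec:alpha})
\item
As by-products, computing $\chi$ is \NP-hard on $\chi$-critical graphs, and computing $\alpha$ is \NP-hard on $\alpha$-critical graphs. (Corollaries~\ref{cor:chi-promise} and~\ref{cor:alpha-promise})
\end{itemize}

Our main reduction has parallels with both ingredients of~\cite{HMO26}.
A gadget (Section~\ref{sec:gadget}) ties each edge deletion to the question of whether some maximum independent set of an auxiliary graph avoids at most four prescribed vertices.
True twins then guarantee that the answer is always yes.
Two things are new.
The gadget makes the deletion of \emph{every} edge useful, including its own edges, whereas bondage needs only one useful deletion.
Moreover, the gain from a deletion is only a fraction of a color.
Whether it lowers $\chi$ depends on a residue of the unknown optimum, and deciding this residue is \ThetaTwoP-hard.

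\section{Preliminaries}
Graphs are finite and simple, and input graphs have at least one vertex.
We write $[n]=\{1,\dots,n\}$.
A graph is \emph{subcubic} if its maximum degree is at most three.
The \emph{join} of two disjoint graphs is their union together with all edges between them.
Two vertices are \emph{true twins} if they have the same closed neighborhood, and \emph{false twins} if they have the same open neighborhood.
The vertex cover number is $\tau(G)=|V(G)|-\alpha(G)$.

Completeness refers to polynomial-time many-one reductions.
A language is in \ThetaTwoP if and only if it can be decided in polynomial time with one round of parallel \NP queries~\cite{Hemachandra89,Wagner90}.
This gives the known upper bound~\cite{BFHKW24,FHR22}.

\begin{proposition}\label{prop:membership}
\chicrit, \chivcrit, \alphacrit, and \unfrozen belong to \ThetaTwoP.
\end{proposition}
\begin{proof}
Let $G'$ range over $G$ and all graphs $G-e$, $G-v$, and $G+xy$.
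For all $0\le k\le|V(G)|$, ask in parallel whether $\chi(G')\le k$ and whether $\alpha(G')\ge k$.
The answers determine all values that have to be compared.\qed
\end{proof}

Our \ThetaTwoP-hardness proofs start from the following results.

\begin{theorem}[\cite{SV00,Wagner87,Wagner90}]\label{thm:sources}
The following problems are \ThetaTwoP-complete.
\begin{enumerate}
\item[(a)] Given a graph $H$, decide whether $\tau(H)$ is odd.
\item[(b)] Given graphs $X$ and $Y$, decide whether $\alpha(X)\le\alpha(Y)$.
\end{enumerate}
\end{theorem}

Let $v$ be a vertex whose neighborhood is partitioned into possibly empty sets $N_1$ and $N_2$.
\emph{Splitting} $v$ means replacing it by a path $v_1wv_2$ and joining $v_i$ to all vertices of $N_i$.
The next lemma is classical (see~\cite[Chapter~12]{LP86}); we prove the form that we need.

\begin{lemma}\label{lem:split}
Let $G'$ arise from $G$ by splitting a vertex.
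Then $\alpha(G')=\alpha(G)+1$.
If $N_1$ and $N_2$ are nonempty, then $G'$ is $\alpha$-critical if and only if $G$ is.
\end{lemma}
\begin{proof}
An independent set $I$ of $G$ gives the independent set $I\cup\{w\}$ of $G'$ if $v\notin I$, and $(I\setminus\{v\})\cup\{v_1,v_2\}$ otherwise.
Conversely, an independent set of $G'$ either contains $v_1$ and $v_2$, which can be replaced by $v$, or contains at most one of $v_1,w,v_2$, which can be dropped.
This proves the equality.

Each edge $e$ of $G$ corresponds to an edge $e'$ of $G'$, and $G'-e'$ arises from $G-e$ by splitting $v$.
Hence $\alpha(G-e)>\alpha(G)$ if and only if $\alpha(G'-e')>\alpha(G')$.
It remains to treat the edges $wv_1$ and $wv_2$ when $G$ is $\alpha$-critical.
Take $x\in N_2$ and an independent set $I$ of $G-vx$ of size $\alpha(G)+1$.
Then $v\in I$ and $I\cap N_1=\emptyset$.
So $(I\setminus\{v\})\cup\{v_1,w\}$ is independent in $G'-wv_1$ and has size $\alpha(G')+1$.
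The edge $wv_2$ is symmetric.\qed
\end{proof}

Let \oddis be the problem of deciding whether $\alpha(H)$ is odd.

\begin{lemma}\label{lem:subcubic}
\begin{enumerate}
\item[(a)] Given a graph $G$, one can compute in polynomial time a subcubic graph $G'$ and the integer $\alpha(G')-\alpha(G)$, such that $G'$ is $\alpha$-critical if and only if $G$ is.
\item[(b)] \oddis is \ThetaTwoP-hard on triangle-free subcubic graphs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) While some vertex has degree at least four, split it with $|N_1|=2$.
Each step lowers $\sum_v\max\{\deg(v)-3,0\}$ by one, and Lemma~\ref{lem:split} applies.

(b) Given $H$, apply (a) and then subdivide every edge twice.
Each double subdivision is a splitting with $|N_1|=1$.
The result $H'$ is triangle-free and subcubic, and $\alpha(H')=s-\tau(H)$ for a known integer $s$.
After adding an isolated vertex if $s$ is odd, $\alpha(H')$ and $\tau(H)$ have the same parity.
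Now use Theorem~\ref{thm:sources}(a).\qed
\end{proof}

\section{A Gadget with a Witness for Every Edge}\label{sec:gadget}
In this section, we define the graph $\Gamma_q(B)$ that underlies all our reductions.
Let $B$ be a graph and let $q\ge2$.
Let $\mathcal P$ be the family of all cliques of $B$ of size one or two.
The graph $\Gamma_q(B)$ contains the vertices of $B$, called \emph{base vertices}, and new vertices, called \emph{frame vertices}.
Each frame vertex has a \emph{type} $(P,i,h)$, whose entries are its \emph{support}, \emph{row}, and \emph{column}.
\begin{itemize}
\item For all $P\in\mathcal P$, $i\in[q]$, and $h\in[q-1]$, there are three vertices of type $(P,i,h)$.
We call them \emph{marked}, and denote their total number by $\mu$.
\item For every $i\in[q]$, there are $\mu+2$ vertices of type $(\emptyset,i,1)$.
We call them \emph{blank}.
\end{itemize}
The edges are exactly the following.
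\begin{description}
\item[(E1)] The edges of $B$.
\item[(E2)] A base vertex $u$ is adjacent to every frame vertex whose support does not contain $u$.
\item[(E3)] Any two frame vertices in the same row are adjacent.
\item[(E4)] Two frame vertices in different rows are adjacent if they have the same column and their supports intersect.
\end{description}
The construction takes time polynomial in $|V(B)|+q$.
Since the $q$ rows have the same size,
\begin{equation}\label{eq:order}
|V(\Gamma_q(B))|\equiv|V(B)|\pmod q.
\end{equation}

\begin{lemma}\label{lem:frame}
An independent set of $\Gamma_q(B)$ that contains a frame vertex has size at most $q$.
Any frame vertex, together with any one blank vertex from each other row, forms an independent set of size $q$.
In particular, $\alpha(\Gamma_q(B))=\max\{\alpha(B),q\}$.
\end{lemma}
\begin{proof}
Let $I$ be an independent set containing a frame vertex with support $P$.
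By (E2), all base vertices of $I$ lie in $P$.
Since $P$ is a clique or empty, $I$ has at most one base vertex.
If it has none, then $|I|\le q$ by (E3).
If it has a base vertex $u$, then every frame vertex of $I$ has $u$ in its support.
By (E3) and (E4), these frame vertices have distinct columns, so $|I|\le1+(q-1)$.
The second statement holds because blank vertices have empty support and hence meet no edge of kind (E4).\qed
\end{proof}

Call a set $Z\subseteq V(\Gamma_q(B))$ \emph{balanced} if there is an $s\in\{0,1\}$ such that every row contains $s$ or $s+1$ vertices of $Z$.
Base vertices belong to no row.

\begin{lemma}\label{lem:witness}
For every edge $e$ of $\Gamma_q(B)$, one can find in polynomial time a balanced set $Z_e$ of $q+1$ vertices such that $e$ is the only edge inside $Z_e$, and $Z_e\cap V(B)\in\mathcal P\cup\{\emptyset\}$.
\end{lemma}
\begin{proof}
In each case, $Z_e$ consists of the two ends of $e$ and $q-1$ further vertices.

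\emph{Case (E1).}
Let $e=uv\in E(B)$.
Add one vertex of type $(\{u,v\},j,j)$ for each $j\in[q-1]$.
The added vertices have distinct rows and distinct columns, and their supports contain $u$ and $v$.
Every row contains at most one vertex of $Z_e$.

\emph{Case (E2).}
Let $e=uw$, where $w$ has type $(P,i,h)$ and $u\in V(B)\setminus P$.
Take a bijection $\pi\colon[q]\setminus\{i\}\to[q-1]$, and add one vertex of type $(\{u\},j,\pi(j))$ for each $j\ne i$.
The added vertices are adjacent neither to each other nor to $u$.
They are not adjacent to $w$, because they lie outside row $i$ and their support is disjoint from $P$.
Every row contains exactly one vertex of $Z_e$.

\emph{Case (E3).}
Let both ends of $e$ lie in row $i$.
Add one blank vertex from each other row.
By Lemma~\ref{lem:frame}, this creates no further edge.
Every row contains one or two vertices of $Z_e$.

\emph{Case (E4).}
Let the ends of $e$ have types $(P,i,h)$ and $(P',i',h)$, where $i\ne i'$, and choose $u\in P\cap P'$.
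Take a bijection $\pi\colon[q]\setminus\{i,i'\}\to[q-1]\setminus\{h\}$.
Add $u$, and add one vertex of type $(\{u\},j,\pi(j))$ for each $j\notin\{i,i'\}$.
All frame vertices of $Z_e$ have $u$ in their support, every row contains exactly one of them, and only the two ends of $e$ share a column.\qed
\end{proof}

\section{Hardness with respect to the Chromatic Number}\label{sec:chi}
We first express the chromatic number of the gadget in terms of a packing problem.
We then apply the formula to deletions and to edge additions.

\subsection{The chromatic number of the gadget}
Fix $q\ge2$.
A \emph{packing} of a graph $F$ is a family of pairwise disjoint independent sets of size $q+1$.
Let $\nu(F)$ be the largest number of sets in a packing.
If $\alpha(F)\le q+1$, then every coloring of $F$ has at most $\nu(F)$ classes of size $q+1$, and its other classes have size at most $q$.
Thus
\begin{equation}\label{eq:lower}
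\chi(F)\ge\left\lceil\frac{|V(F)|-\nu(F)}{q}\right\rceil\qquad\text{whenever }\alpha(F)\le q+1.
\end{equation}
The next lemma provides colorings that attain this bound in the gadget, even after a balanced set has been removed.

\begin{lemma}\label{lem:coloring}
Let $G=\Gamma_q(B)$ have $N$ vertices, let $Z$ be balanced, and let $\mathcal S$ be a packing of $B$ whose members are disjoint from $Z$.
Then $G-Z$ has a coloring with $\lceil(N-|Z|-|\mathcal S|)/q\rceil$ classes, each of which belongs to $\mathcal S$ or contains at most one base vertex.
\end{lemma}
\begin{proof}
Let $R$ be the set of vertices outside $Z$ and outside all members of $\mathcal S$.
We partition $R$ into sets $R_1,\dots,R_q$.
Initially, $R_i$ consists of the vertices of row $i$ that are not in $Z$.
Since $Z$ is balanced, the sizes of these sets differ by at most one.
Insert the base vertices of $R$ one at a time, each into a currently smallest set.
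The sizes still differ by at most one, so the largest is $L=\lceil|R|/q\rceil$.
We now color $R$ in three steps.

First, for each $i$ and each base vertex $u\in R_i$, take a bijection $\pi\colon[q]\setminus\{i\}\to[q-1]$.
Form a class from $u$ and, for each $j\ne i$, one vertex of type $(\{u\},j,\pi(j))$ outside $Z$.
Such a vertex exists, because there are three vertices of this type and $Z$ has at most two vertices in row $j$.
The class is independent.
The classes of different base vertices use different supports, so they are disjoint.

Second, for each marked vertex of $R$ that is still uncolored, form a class from it and one uncolored blank vertex of $R$ in each other row.
There are at most $\mu$ such classes, and every row has at least $\mu$ blank vertices in $R$, so this is possible.
The classes are independent by Lemma~\ref{lem:frame}.

Each class formed so far has exactly one vertex in each $R_i$.
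If there are $\ell$ such classes, then each $R_i$ has at most $L-\ell$ uncolored vertices, all of them blank, and some $R_i$ has exactly $L-\ell$.
In the third step, split these vertices into $L-\ell$ classes with at most one vertex per row.
These classes are independent as well.

Together with the members of $\mathcal S$, the number of classes is
\[
|\mathcal S|+\left\lceil\frac{N-|Z|-(q+1)|\mathcal S|}{q}\right\rceil=\left\lceil\frac{N-|Z|-|\mathcal S|}{q}\right\rceil,
\]
as required.\qed
\end{proof}

We next choose $B$ by the standard translation of independent sets into set packings.
Let $J$ be a graph of maximum degree at most $q+1$, which is required to be triangle-free if $q=2$.
Let $c$ be an integer.
Obtain $J^+$ from $J$ by attaching pendant edges until every vertex of $J$ has degree exactly $q+1$, and then adding fewer than $q$ isolated edges so that $|E(J^+)|\equiv c\pmod q$.
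Let $B$ be the complement of the line graph of $J^+$: its vertices are the edges of $J^+$, and two of them are adjacent if they have no common end.
For $v\in V(J)$, let $S_v\subseteq V(B)$ be the set of edges of $J^+$ incident with $v$.
Finally, put $G(J,q,c)=\Gamma_q(B)$.

\begin{lemma}\label{lem:formula}
Let $G=G(J,q,c)$ have $N$ vertices.
Then $N\equiv c\pmod q$ and $\alpha(G)=q+1$.
The packings of $G$ are exactly the families $\{S_v\mid v\in I\}$, where $I$ is an independent set of $J$.
Moreover,
\[
\chi(G)=\left\lceil\frac{N-\alpha(J)}{q}\right\rceil.
\]
\end{lemma}
\begin{proof}
The congruence follows from~\eqref{eq:order}.
By Lemma~\ref{lem:frame}, an independent set of $G$ with at least $q+1$ vertices lies in $B$, so it is a set of pairwise intersecting edges of $J^+$.
Such edges have a common end or form a triangle.
A triangle is too small if $q\ge3$, and $J^+$ has no triangle if $q=2$.
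The vertices of $J^+$ outside $J$ have degree one.
Hence the independent sets of $G$ with at least $q+1$ vertices are exactly the sets $S_v$, and these have size $q+1$.

For $u\ne v$, the sets $S_u$ and $S_v$ are disjoint if and only if $uv\notin E(J)$.
This describes the packings and gives $\nu(G)=\alpha(J)$.
The formula for $\chi(G)$ follows from~\eqref{eq:lower} and from Lemma~\ref{lem:coloring} with $Z=\emptyset$.\qed
\end{proof}

\subsection{Completeness for \ThetaTwoP}
Call a graph $J$ \emph{robust} if every set of at most four vertices is disjoint from some maximum independent set of $J$.
For robust $J$, the criticality of $G(J,q,c)$ depends only on a residue.

\begin{lemma}\label{lem:residue}
Let $J$ be robust, and let $G=G(J,q,c)$.
\begin{enumerate}
\item[(a)] If $c-\alpha(J)\equiv1\pmod q$, then $G$ is $\chi$-critical and $\chi$-vertex-critical.
\item[(b)] Otherwise, $\chi(G-v)=\chi(G-e)=\chi(G)$ for every vertex $v$ and every edge $e$.
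\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=|V(G)|$.

(a) By Lemma~\ref{lem:formula}, we have $N-\alpha(J)=kq+1$ for an integer $k$, and $\chi(G)=k+1$.
Let $e$ be an edge of $G$, and take $Z_e$ from Lemma~\ref{lem:witness}.
The set $Z_e$ has at most two base vertices.
These are edges of $J^+$, and together they have at most four ends.
Choose a maximum independent set $I$ of $J$ that avoids these ends.
The members of the packing $\{S_v\mid v\in I\}$ are then disjoint from $Z_e$.
By Lemma~\ref{lem:coloring}, the graph $G-Z_e$ has a coloring with
\[
\left\lceil\frac{N-(q+1)-\alpha(J)}{q}\right\rceil=k-1
\]
classes.
Since $Z_e$ is independent in $G-e$, we obtain $\chi(G-e)\le k<\chi(G)$.

Every vertex $v$ of $G$ is incident with some edge $e$, as it is adjacent to a blank vertex.
Since $G-v$ is a subgraph of $G-e$, we also have $\chi(G-v)<\chi(G)$.

(b) For every vertex $v$, we have $\alpha(G-v)\le q+1$ and $\nu(G-v)\le\nu(G)=\alpha(J)$.
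As $N-\alpha(J)\not\equiv1\pmod q$, inequality~\eqref{eq:lower} gives
\[
\chi(G-v)\ge\left\lceil\frac{N-1-\alpha(J)}{q}\right\rceil=\left\lceil\frac{N-\alpha(J)}{q}\right\rceil=\chi(G).
\]
If $v$ is an end of an edge $e$, then $\chi(G-v)\le\chi(G-e)\le\chi(G)$, so equality holds throughout.\qed
\end{proof}

We obtain robustness from true twins, in the way that~\cite{HMO26} protects an optimum against a bounded number of deletions.

\begin{theorem}\label{thm:chi}
It is \ThetaTwoP-hard to distinguish the following two cases, even for graphs $G$ with $\alpha(G)=19$:
\begin{itemize}
\item deleting any one edge or vertex lowers $\chi(G)$;
\item no deletion of one edge or vertex lowers $\chi(G)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:subcubic}(b), it suffices to reduce from \oddis on subcubic graphs.
Given such a graph $H$, replace every vertex $v$ by a clique $C_v$ of five true twins, and join $C_u$ completely to $C_v$ whenever $uv\in E(H)$.
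Call the result $\widehat H$.
Its maximum degree is at most $4+3\cdot5=19$.
Its maximum independent sets are obtained by taking a maximum independent set $I$ of $H$ and choosing an arbitrary vertex of $C_v$ for each $v\in I$.
Four vertices cannot exhaust any $C_v$.
Hence $\widehat H$ is robust, and so is every disjoint union of copies of $\widehat H$.

Let $J$ consist of nine disjoint copies of $\widehat H$, and output $G=G(J,18,10)$.
This takes polynomial time, and $\alpha(G)=19$ by Lemma~\ref{lem:formula}.
The number $10-\alpha(J)=10-9\alpha(H)$ is congruent to $1$ modulo $18$ if $\alpha(H)$ is odd, and to $10$ if $\alpha(H)$ is even.
By Lemma~\ref{lem:residue}, the graph $G$ falls under the first case if $\alpha(H)$ is odd, and under the second case otherwise.\qed
\end{proof}

Together with Proposition~\ref{prop:membership}, this gives our main result.

\begin{corollary}
\chicrit and \chivcrit are \ThetaTwoP-complete, even on graphs of independence number $19$.
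\end{corollary}

A different choice of constants makes the output critical for every input.

\begin{corollary}\label{cor:chi-promise}
Computing $\chi(G)$ is \NP-hard even if $G$ is guaranteed to be $\chi$-critical and $\chi$-vertex-critical.
\end{corollary}
\begin{proof}
Computing $\alpha(H)$ for subcubic $H$ is \NP-hard by Lemma~\ref{lem:subcubic}(a).
Let $J$ consist of $18$ disjoint copies of $\widehat H$, and let $G=G(J,18,1)$.
Then Lemma~\ref{lem:residue}(a) applies, and Lemma~\ref{lem:formula} gives $\chi(G)=(|V(G)|+17)/18-\alpha(H)$.\qed
\end{proof}

\subsection{Completeness for edge addition}
For edge addition we do not need robustness, and the smallest value $q=2$ suffices.

\begin{theorem}\label{thm:unfrozen}
\unfrozen is \ThetaTwoP-complete, even on graphs of independence number three.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:membership}.
For hardness, let $H$ be a triangle-free subcubic instance of \oddis.
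Obtain $J$ from $H$ by adding an isolated vertex $z$, and output $G=G(J,2,1)$.
Put $N=|V(G)|$ and $D=N-\alpha(J)$.
By Lemma~\ref{lem:formula}, we have $\alpha(G)=3$ and $\chi(G)=\lceil D/2\rceil$.
Since $N$ is odd and $\alpha(J)=\alpha(H)+1$, the numbers $D$ and $\alpha(H)$ have the same parity.
We show that $G$ is $\chi$-unfrozen if and only if $D$ is odd.

Suppose first that $D$ is even, and take distinct $x,y\in S_z$.
The independent sets of size three in $G+xy$ are the sets $S_v$ with $v\in V(H)$.
Hence $\nu(G+xy)=\alpha(J)-1$, and~\eqref{eq:lower} gives $\chi(G+xy)\ge\lceil(D+1)/2\rceil>\chi(G)$.

Conversely, suppose that $D$ is odd, and let $x,y$ be distinct nonadjacent vertices.
We find a coloring of $G$ with at most $(D+1)/2=\chi(G)$ classes that separates $x$ from $y$.

If both are base vertices, take a maximum packing and discard the member containing $x$, if there is one.
Apply Lemma~\ref{lem:coloring} to the remaining packing with $Z=\emptyset$.
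The coloring has at most $(D+1)/2$ classes, and $x$ is the only base vertex in its class.

Otherwise, we may assume that $x$ is a frame vertex.
Choose a blank vertex $b\ne y$ in the row that does not contain $x$.
The set $Z=\{x,b\}$ is independent and balanced.
Apply Lemma~\ref{lem:coloring} to $Z$ and a maximum packing, and add $Z$ as a class.
This gives $1+\lceil(D-2)/2\rceil=(D+1)/2$ classes, and $y\notin Z$.\qed
\end{proof}

The bound three in Theorem~\ref{thm:unfrozen} is best possible unless $\mathsf P=\NP$, by the usual matching argument.

\begin{proposition}\label{prop:two}
On graphs with $\alpha(G)\le2$, the problems \chicrit, \chivcrit, and \unfrozen are solvable in polynomial time.
\end{proposition}
\begin{proof}
A smallest coloring with classes of size at most two is given by a maximum matching in the complement.
This computes the chromatic numbers of $G$, $G-v$, and $G+xy$.
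In $G-e$, an independent set with more than two vertices has exactly three and contains both ends of $e$.
A coloring has at most one such class, and we can try all choices for it.\qed
\end{proof}

\section{Hardness with respect to the Independence Number}\label{sec:alpha}

\subsection{Completeness for \ThetaTwoP}
By Lemmas~\ref{lem:frame} and~\ref{lem:witness}, the graph $\Gamma_q(B)$ is $\alpha$-critical whenever $q\ge\alpha(B)$.
Its independence number is then the known value $q$, so one copy is not enough for our purpose.
We therefore link many copies.
A maximum independent set will solve the input instance in some copies and use the frame in the others.
The linked graph will be $\alpha$-critical exactly when every copy can play both roles.

\begin{theorem}\label{thm:alpha}
\alphacrit is \ThetaTwoP-complete, even on subcubic graphs.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:membership}.
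By Lemma~\ref{lem:subcubic}(a), it suffices to prove hardness without the degree bound.
Let $(X,Y)$ be an instance of the problem in Theorem~\ref{thm:sources}(b), and let $q=|V(Y)|+1$.
Let $H_0$ be the join of $X$ and $Y$, and let $H_1,\dots,H_q$ be copies of $Y$.
For the analysis, put $a=\alpha(Y)$ and $t=\alpha(H_0)-a$.
Then $1\le a\le q-1$.
Since $\alpha(H_0)=\max\{\alpha(X),a\}$, we have $t\ge0$, and $t=0$ if and only if $\alpha(X)\le\alpha(Y)$.

Let $Q=\{0,1,\dots,q\}$.
For $j\in Q$, obtain $B_j$ from $H_j$ by adding $q$ isolated vertices $p_{j,k}$ with $k\in Q\setminus\{j\}$, called \emph{ports}.
Let $G$ be the disjoint union of the graphs $\Gamma_q(B_j)$, called \emph{blocks}, together with a \emph{link} edge $p_{j,k}p_{k,j}$ for every two distinct $j,k\in Q$.
The links form a matching.
The construction takes polynomial time and does not use $a$ or $t$.

We first determine $\alpha(G)$.
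Call a block \emph{active} for an independent set $I$ if $I$ contains none of its frame vertices.
We claim that, for $A\subseteq Q$, the largest size of an independent set whose active blocks are exactly those indexed by $A$ is
\begin{equation}\label{eq:value}
q(q+1)+\sum_{j\in A}\alpha(H_j)-\binom{|A|}{2}.
\end{equation}
Each of the $q+1-|A|$ inactive blocks contributes at most $q$ vertices, by Lemma~\ref{lem:frame}.
An active block $j$ contributes at most $\alpha(H_j)$ vertices besides its ports.
The active blocks have $q|A|$ ports, and at least one end of each of the $\binom{|A|}{2}$ links between these blocks is missing.
So~\eqref{eq:value} is an upper bound.
It is attained by the following independent set $I_A$.
In each block $j\notin A$, take one blank vertex from every row.
In each block $j\in A$, take a maximum independent set of $H_j$ and all ports.
Then discard one end of every link between two blocks of $A$.

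Let $f(s)=as-\binom s2$.
The value~\eqref{eq:value} equals $q(q+1)+f(|A|)$ if $0\notin A$, and exceeds this by $t$ if $0\in A$.
Since $f(s+1)-f(s)=a-s$, the function $f$ attains its maximum $\binom{a+1}{2}$ at $s=a$ and at $s=a+1$.
As $a\ge1$, we obtain
\begin{equation}\label{eq:alpha}
\alpha(G)=q(q+1)+\binom{a+1}{2}+t.
\end{equation}

Suppose first that $t=0$.
Then $I_A$ is a maximum independent set for every $A\subseteq Q$ of size $a$ or $a+1$.
Let $e$ be an edge of $G$.

If $e$ is a link $p_{j,k}p_{k,j}$, choose $A$ of size $a+1\ge2$ with $j,k\in A$.
The discarded end of $e$ has no neighbor in $I_A$ except the other end of $e$, because its remaining neighbors are frame vertices of an active block.
Adding it to $I_A$ gives an independent set of $G-e$ of size $\alpha(G)+1$.

If $e$ lies in block $j$, take the set $Z_e$ of Lemma~\ref{lem:witness} in this block.
Its base vertices are pairwise adjacent, so it contains at most one port.
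Choose $k\ne j$ such that $Z_e$ contains no port other than $p_{j,k}$.
Since $|Q|\ge a+2$, there is a set $A\subseteq Q\setminus\{j,k\}$ of size $a$.
In $I_A$, replace the $q$ blank vertices of block $j$ by the $q+1$ vertices of $Z_e$.
The only link that can meet $Z_e$ is $p_{j,k}p_{k,j}$, and $p_{k,j}\notin I_A$.
The new set is therefore independent in $G-e$ and has size $\alpha(G)+1$.
Hence $G$ is $\alpha$-critical.

Conversely, suppose that $t>0$.
By~\eqref{eq:value} and~\eqref{eq:alpha}, block $0$ is active for every maximum independent set of $G$.
Let $e$ be an edge between two frame vertices of block $0$.
An independent set of $G-e$ of size $\alpha(G)+1$ would contain both ends of $e$.
Removing one end would leave a maximum independent set of $G$ for which block $0$ is not active.
Thus $\alpha(G-e)=\alpha(G)$, and $G$ is not $\alpha$-critical.\qed
\end{proof}

Graphs of maximum degree at most two are disjoint unions of paths and cycles, so the degree bound in Theorem~\ref{thm:alpha} cannot be lowered unless $\mathsf P=\NP$.

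\begin{corollary}\label{cor:alpha-promise}
Computing $\alpha(G)$ is \NP-hard even if $G$ is guaranteed to be subcubic and $\alpha$-critical.
\end{corollary}
\begin{proof}
Apply the construction above with $X=Y$.
Then $t=0$, so the output is $\alpha$-critical, and its independence number determines $\alpha(Y)$ through~\eqref{eq:alpha}.
Now apply Lemma~\ref{lem:subcubic}(a).\qed
\end{proof}

\subsection{\NP-hardness given solutions of neighboring instances}
The sets $Z_e$ can be written down without solving any hard problem.
We now arrange that they are optimal solutions of the graphs $G-e$.

\begin{theorem}
Given a graph $G$ and a minimum vertex cover of $G-e$ for every edge $e$, it is \NP-hard to compute a minimum vertex cover of $G$, or even its size.
\end{theorem}
\begin{proof}
Let $\varphi$ be a 3-CNF formula with $k\ge2$ clauses.
Let $H$ be the usual graph with a triangle of literal occurrences for each clause and an edge between any two complementary occurrences.
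Then $\alpha(H)\le k$, with equality if and only if $\varphi$ is satisfiable.
Obtain $B$ from $H$ by replacing every vertex with two false twins, so that $\alpha(B)=2\alpha(H)$.
Let $G=\Gamma_{2k-1}(B)$.
By Lemma~\ref{lem:frame}, we have $\alpha(G)=2k$ if $\varphi$ is satisfiable, and $\alpha(G)=2k-1$ otherwise.

We claim that $\alpha(G-e)\le2k$ for every edge $e=xy$.
Let $I$ be independent in $G-e$.
We may assume that $x,y\in I$, since otherwise $I$ is independent in $G$.
If $I$ contains a frame vertex $w$, remove from $I$ an end of $e$ other than $w$.
Lemma~\ref{lem:frame} then gives $|I|-1\le2k-1$.
Otherwise $I\subseteq V(B)$.
The vertex $x'$ created as the twin of $x$ is adjacent to $y$ in $G-e$, so $x'\notin I$.
The set $(I\setminus\{y\})\cup\{x'\}$ is independent in $B$, and hence $|I|\le2k$.

By the claim, the set $Z_e$ of Lemma~\ref{lem:witness}, which has size $2k$, is a maximum independent set of $G-e$.
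So we can compute in polynomial time both $G$ and a minimum vertex cover $V(G)\setminus Z_e$ of every $G-e$.
The value $\tau(G)$ then decides whether $\varphi$ is satisfiable.\qed
\end{proof}

\section{Concluding Remarks}
Our results settle the recognition of $\chi$-critical, $\chi$-vertex-critical, and $\alpha$-critical graphs in general, but some restricted cases remain.
The problems \chicrit and \chivcrit are polynomial-time solvable for independence number at most two and \ThetaTwoP-complete for independence number $19$.
The constant $19$ comes from the cliques of twins in Theorem~\ref{thm:chi}, and we have not optimized it.
We do not know whether \ThetaTwoP-hardness already begins at three, as it does for \unfrozen.
For \alphacrit, our reduction does not produce planar graphs, and it would be interesting to know whether it can be made to do so.

Finally, our gadget is specific to independent sets and colorings.
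The corresponding gap between \DP and \ThetaTwoP for domatically critical graphs~\cite{Spakowski26} is not closed by our arguments.

\end{document}
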